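\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nnz}{\mathsf{nnz}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\nll}{\mathsf{null}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\wt}[1]{\|#1\|_0}
\newcommand\bpf[1][]{\smallskip\noindent{\bf Proof#1.}\quad}
\newcommand\epf{\hfill$\Box$\medskip}
\newcommand{\problem}[4]{\par\medskip\noindent{\sf\large #1}\\
Instance: #2\\ Solutions: #3\\ Cost: #4\par}

\begin{document}

\title{Tight hardness of approximation for matrix sparsification and the
sparse null space problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that {\sf matrix sparsification} and {\sf sparse null space}, on
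vectors of length $m$, are NP-hard to approximate within $m^{1-\eps}$, for
every $\eps>0$ and over every field. The exponent is optimal. For {\sf sparse
null space} the bound holds with only three nonzeros in each row and column of
the input. Over $\Q$, it is NP-hard even to tell whether a matrix can be
reduced to $m^\eps$ nonzeros per column or remains $99\%$ dense under all
column operations. The proofs rest on a new reduction from the problem of
finding one sparse vector, whose hardness was recently settled by Hair and
Sahai.
\end{abstract}

\section{Introduction}

This paper determines how well {\sf sparse null space} and {\sf matrix
sparsification} can be approximated in polynomial time.

In {\sf sparse null space} we are given a matrix $A$ with $m$ columns, and
must write down a basis of its null space with as few nonzero entries as
possible. The problem goes back to Pothen \cite{P-84}. It arises in
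constrained optimization and structural analysis, where the cost of later
computations depends on the sparsity of the basis \cite{CP-86,GH-87}. Coleman
and Pothen \cite{CP-86} proved it NP-hard. Over $\F_2$, if no column of $A$
has more than two nonzeros, it is the minimum cycle basis problem, which
Horton \cite{H-87} solved in polynomial time.

In {\sf matrix sparsification} the subspace is given by a basis. The input is
an $m\times n$ matrix with independent columns, to be made as sparse as
possible by column operations. McCormick \cite{M-83} proved this problem
NP-hard.

Gottlieb and Neylon \cite{GN} showed that the two problems are equivalent, and
that neither can be approximated within $2^{\log^{.5-o(1)}n}$ unless NP has
quasi-polynomial time algorithms. They also extended an algorithm of Berman
and Karpinski \cite{BK-01} to obtain a randomized $O(m/\log m)$-approximation.
This is only a little better than returning an arbitrary basis, which achieves
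the factor $m$.

Their lower bound comes from the vector problem {\sf min unsatisfy}, or
equivalently {\sf exact dictionary representation}, which asks for the
sparsest solution of a linear system. Hardness of approximation for these
problems begins with Arora, Babai, Stern and Sweedyk \cite{ABSS-97}; see also
\cite{AK-98,DKRS-03}. Bhattiprolu, Guruswami, Lee and Ren \cite{BGLR} treated
the homogeneous version over the reals, that is, finding the sparsest nonzero
vector of a subspace. All of these bounds are subpolynomial. In 2026, OpenAI
\cite{O-26} obtained a polynomial factor over $\F_2$. Song \cite{S-26} raised
it to $\ell^{1-\eps}$ for vectors of length $\ell$, and Gao \cite{G-26}
extended this to all finite fields. Hair and Sahai \cite{HS-26} then proved
NP-hardness within $\ell^{1-\eps}$ for the homogeneous version over every
field.

These theorems concern a single vector, and do not settle the matrix problems.
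A basis may have on the order of $m^2$ nonzeros, of which one sparse vector
saves at most $m$. The reduction of \cite{GN} deals with this by laying many
copies of a vector instance side by side. The gap remains that of one copy
while the length grows from $\ell$ to about $\ell^3$, so with the new theorems
that reduction yields a factor of roughly $m^{1/3}$. We know of no stronger
bound in the literature.

\medskip\noindent{\bf Our contribution.}
We prove that over every field, and for every $\eps>0$, it is NP-hard to
distinguish subspaces that have a basis with at most $m^\eps$ nonzeros per
vector from subspaces in which every basis has at least $m^{2-\eps}$ nonzeros
(Theorem~\ref{thm:main}). Hence both matrix problems are NP-hard to
approximate within $m^{1-\eps}$, and the algorithms above have the best
possible exponent unless NP is easy. The subspace can be taken to be the null
space of a $\{0,\pm1\}$ matrix with at most three nonzeros in each row and
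column. So for {\sf sparse null space} the factor is nearly linear in the
number of nonzeros of the input, and over $\F_2$ the tractable case of two
nonzeros per column cannot be extended to three.

Over $\Q$, the field considered in \cite{GN}, we go further. For any
$\delta>0$, the lower bound $m^{2-\eps}$ can be replaced by $(1-\delta)mn$,
with $m=O(n/\delta^2)$ (Theorem~\ref{thm:dense}). Thus it is hard to clear
even a small constant fraction of a matrix that is known to have an almost
empty equivalent.

The reduction alternates two steps. The first replaces each coordinate of a
vector by a copy of a hard linear system. The second compresses the result
with the matrix of a lossless expander, so that the length never grows. The
compression lets almost $m$ independent sparse vectors share the same $m$
coordinates, which side-by-side copies cannot do. The first step is the
self-improvement of \cite{ABSS-97}, in the Kronecker product form used in
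\cite{GN}. The expanders are those of Guruswami, Umans and Vadhan \cite{GUV}.
Hair and Sahai already use lossless expansion, through a bound of Kalev and
Ta-Shma \cite{KT-22}, to control cancellation in their own proof, and this
suggested the second step. Theorem~\ref{thm:dense} also uses the distance
amplification method of \cite{ABNNR,AEL}.

The one hardness result that we assume is that of Hair and Sahai
(Theorem~\ref{thm:hs} below). It is at present a preprint, and we use it as a
black box. Over finite fields the results of \cite{S-26,G-26} can take its
place.

Section~\ref{sec:pre} fixes notation and prepares the hard vector instances.
Section~\ref{sec:hard} proves the main theorem, and Section~\ref{sec:dense}
its sharper form over $\Q$. Section~\ref{sec:alg} shows that $m^{1-\eps}$ is
unlikely to be replaceable by $m^{1-o(1)}$.

\section{Preliminaries}\label{sec:pre}

We first set up notation and define the problems. We then put the known
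hardness of the vector problems into the form that the reduction needs.

\subsection{Linear algebra and notation}

\noindent{\bf Fields.}
Fix a field $\F$. Our reductions output integer matrices, whose entries are
read in $\F$. They do their linear algebra in the prime subfield, which
suffices for computing ranks and null spaces over $\F$. NP-hardness always
refers to deterministic polynomial-time many-one reductions from 3SAT to a gap
problem.

\medskip\noindent{\bf Matrices.}
We write $\col(A)$ and $\nll(A)$ for the column span and null space of $A$. A
matrix is {\em full rank} if its columns are independent. A {\em full null
matrix} for $A$ is a matrix whose columns form a basis of $\nll(A)$. The
matrices {\em column equivalent} to $B$ are the products $BX$ with $X$
invertible.

\medskip\noindent{\bf Notation.}
The {\em weight} $\wt{x}$ of a vector is its number of nonzero entries, and
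$\nnz(A)$ is the same count for a matrix. The least weight of a nonzero vector
of $\nll(A)$ is $\dist(A)$, which is $\infty$ if there is no such vector. The
$j$th unit vector is $e_j$. The Kronecker product $u\otimes y$ consists of the
blocks $u_1y,u_2y,\ldots$, so that $\wt{u\otimes y}=\wt{u}\wt{y}$. The matrix
$I\otimes D$ applies $D$ to each block separately.

\subsection{Minimization problems}

We use the following three problems, named as in \cite{GN}.

\problem{exact dictionary representation (EDR)}
{a matrix $D$ and a vector $s\in\col(D)$}
{vectors $y$ with $Dy=s$}{$\wt{y}$}

\problem{sparse null space (SNS)}
{a matrix $A$ with $m$ columns}
{full null matrices $N$ for $A$}{$\nnz(N)$}

\problem{matrix sparsification (MS)}
{a full rank $m\times n$ matrix $B$}
{matrices $N$ column equivalent to $B$}{$\nnz(N)$}

\medskip
If $B$ is a full null matrix for $A$, then {\sf SNS} on $A$ and {\sf MS} on
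$B$ have the same solutions and the same $m$. Either matrix can be computed
from the other in polynomial time. This is the equivalence noted in \cite{GN}.

\subsection{Hard instances of the vector problems}

Our starting point is the following result.

\begin{theorem}[Hair and Sahai {\cite[Theorem 1.6]{HS-26}}]\label{thm:hs}
Fix a field $\F$ and $0<\eta<1$. There is a deterministic polynomial-time
algorithm that maps a 3-CNF formula $\varphi$ to an integer matrix $H$, with
$\ell$ columns, and a positive integer $R$, such that over $\F$ we have
$\dist(H)\le R$ if $\varphi$ is satisfiable, and $\dist(H)>\ell^{1-\eta}R$
otherwise.
\end{theorem}

We need less than this. It is enough that the optimum for unsatisfiable
formulas be a large power of the optimum for satisfiable ones, with the size
of the instance polynomial in both.

\begin{lemma}\label{lem:edr}
Fix positive integers $c$ and $q_0$, and let $\sigma=4c+8$. In polynomial time
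one can map a formula $\varphi$ to a prime $q\ge q_0$, bounded by a polynomial
in the length of $\varphi$, and an {\sf EDR} instance $\langle D,s\rangle$
such that:
\begin{enumerate}
\item $D$ has at most $q^\sigma$ rows and at most $q^\sigma$ columns, its
entries are integers of absolute value less than $2^{q^\sigma}$, and $s$ is a
unit vector.
\item If $\varphi$ is satisfiable, some solution of $Dy=s$ has $\wt{y}\le q$.
\item If $\varphi$ is unsatisfiable, every solution has $\wt{y}\ge q^c$.
\end{enumerate}
\end{lemma}

\bpf
Apply Theorem~\ref{thm:hs} with $\eta=1/(c+2)$. If $\nll(H)=\{0\}$, then
$\varphi$ is unsatisfiable, and we replace $H$ by $(1\;\;{-1})$. If
$\nll(H)\ne\{0\}$ and $R\ge\ell^\eta$, then
$\dist(H)\le\ell\le\ell^{1-\eta}R$. In that case $\varphi$ is satisfiable, and
we replace $H$ by $(1\;\;0)$. In all cases we now have $\ell\ge2$ and
$\nll(H)\ne\{0\}$, with $\dist(H)\le\ell^\eta$ if $\varphi$ is satisfiable and
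$\dist(H)>\ell^{1-\eta}$ if it is not.

Let $t$ be the least positive integer for which $L=\ell^t$ is at least the bit
length of $H$ and at least $\max(q_0,2^{c+1})^{c+2}$. Then $L$ is polynomially
bounded. Consider the arrays with $t$ indices, each ranging over $\ell$
values, in which every axis-parallel line belongs to $\nll(H)$. They form the
null space of a matrix $H'$, obtained by stacking $t$ matrices of the form
$I\otimes H\otimes I$. It has $L$ columns and at most $L^3$ rows, and its
entries have absolute value less than $2^L$. Moreover
$\dist(H')=\dist(H)^t$. Indeed, the tensor power of a lightest null vector
gives the upper bound. The lower bound follows by induction, since a nonzero
array has at least $\dist(H)$ nonzero slices, each an array of the same kind
with $t-1$ indices.

Let $Dy=s$ be the following system in $y=(y^1,\ldots,y^L)$, where each
$y^j\in\F^L$:
\[
H'y^j=0\quad(1\le j\le L),\qquad\qquad \sum_{j=1}^L (y^j)_j=1 .
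\]
Every solution has a nonzero block, and so has weight at least $\dist(H')$.
Conversely, take a lightest nonzero vector of $\nll(H')$ and scale it so that
some coordinate $j$ equals $1$. Placing it in block $j$ gives a solution.
Hence the optimum is exactly $\dist(H')$.

Finally choose a prime $q$ with $L^\eta<q\le2L^\eta$. Then
$q>\max(q_0,2^{c+1})$ and $L^4<q^\sigma$. As $D$ has $L^2$ columns and at most
$L^4+1$ rows, the first claim holds. If $\varphi$ is satisfiable the optimum
is at most $L^\eta<q$. Otherwise it exceeds
$L^{1-\eta}\ge(q/2)^{c+1}\ge q^c$.
\epf

\section{Hardness of approximation for matrix problems}\label{sec:hard}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
Fix a field $\F$ and $0<\eps<1$. Given a matrix $A$ with $m$ columns, entries
in $\{0,1,-1\}$, and at most three nonzeros in each row and each column, it is
NP-hard to distinguish between the following cases.
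\begin{description}
\item[Yes:] Some full null matrix for $A$ has at most $m^\eps$ nonzeros in
each column.
\item[No:] Every full null matrix for $A$ has at least $m^{2-\eps}$ nonzeros.
\end{description}
\end{theorem}

\begin{corollary}\label{cor:main}
Over every field and for every $\eps>0$, {\sf sparse null space} and {\sf
matrix sparsification} are NP-hard to approximate within a factor
$m^{1-\eps}$.
\end{corollary}

The corollary follows by applying the theorem with $\eps/3$. The optimum is
then at most $m^{1+\eps/3}$ in one case and at least $m^{2-\eps/3}$ in the
other, and any full null matrix for $A$ is an {\sf MS} instance with the same
optimum. Since $n\le m$, the factor $n^{1-\eps}$ is hard as well.

The proof of the theorem needs a sparse matrix that shortens vectors without
lowering their weight. We build this matrix first, then give the reduction,
and finally bring the rows and columns down to three nonzeros.

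\subsection{Efficiently building a compressing matrix}

We use the following expanders.

\begin{theorem}[Guruswami, Umans and Vadhan {\cite[Theorem 3.3]{GUV}}]
\label{thm:guv}
Let $q$ be a prime, let $d,h\ge2$ and $r\ge1$ be integers, and let
$\Pi\in\F_q[Z]$ be irreducible of degree $d$. For $f\in\F_q[Z]$ of degree less
than $d$, let $f_i=f^{h^i}\bmod\Pi$, and join $f$ to the $q$ points
\[
(z,f_0(z),\ldots,f_{r-1}(z))\in\F_q^{r+1},\qquad z\in\F_q .
\]
Then every set $S$ of at most $h^r$ such polynomials has at least
$\bigl(q-(d-1)(h-1)r\bigr)|S|$ neighbors.
\end{theorem}

The field $\F_q$ serves only to index rows and columns, and is unrelated to
$\F$. The next lemma is the usual unique neighbor argument \cite{SS-96}.

\begin{lemma}\label{lem:compress}
Fix integers $d,r\ge2$. For every prime $q\ge(4dr)^r$ one can construct, in
time polynomial in $q$, a $q^{r+1}\times q^d$ zero-one matrix $E$ such that
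over every field
\[
\wt{Ex}\le q\wt{x}\ \text{ for all }x,\qquad
\wt{Ex}\ge\wt{x}\ \text{ whenever }\wt{x}\le q^{r-1}.
\]
\end{lemma}

\bpf
Find $\Pi$ by exhaustive search and take $h=\lceil q/(4dr)\rceil$. Let $E$ be
the adjacency matrix of the graph in Theorem~\ref{thm:guv}, with one column
for each polynomial. Each column has $q$ ones, which gives the first bound.

Our choice of $h$ ensures that $h^r\ge q^{r-1}$ and $(d-1)(h-1)r\le q/4$. So
if $x$ has support $S$ with $|S|\le q^{r-1}$, then $S$ has $\nu\ge3q|S|/4$
neighbors. Suppose that $u$ of them are adjacent to exactly one member of $S$.
Counting edges gives $q|S|\ge u+2(\nu-u)$, and so $u\ge q|S|/2\ge|S|$. At each
of these $u$ positions, the entry of $Ex$ equals a single nonzero entry of
$x$.
\epf

\subsection{Reduction for matrix problems}

The following lemma contains the reduction.

\begin{lemma}\label{lem:core}
Fix $0<\gamma<1$ and $m_0$. In polynomial time one can map a formula $\varphi$
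to an integer matrix $A$ with $m\ge m_0$ columns such that:
\begin{enumerate}
\item Each column of $A$ has at most $m^\gamma$ nonzeros, and each entry has
absolute value less than $2^{m^\gamma}$.
\item $\nll(A)$ has dimension at least $(1-\gamma)m$.
\item If $\varphi$ is satisfiable, then $\nll(A)$ has a basis of vectors of
weight at most $m^\gamma$.
\item If $\varphi$ is unsatisfiable, then every basis of $\nll(A)$ contains at
least $(1-\gamma)m$ vectors of weight greater than $m^{1-\gamma}$.
\end{enumerate}
\end{lemma}

The idea is as follows. A null vector consists of a freely chosen head $v_0$
and a tail $v_1,\ldots,v_k$. To pass from one part to the next, we compress by
$E$ and then require each resulting entry $\tau$ to be represented by a
solution of $Dz=\tau s$. When $\varphi$ is satisfiable, this can be done while
multiplying the weight by only $q^2$. When it is not, the weight is multiplied
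by at least $q^c$, until it is so large that $E$ may lose information. By then
the vector is almost dense. Because of the compression, the entire tail is
shorter than the head. The head therefore accounts for nearly all the
coordinates and nearly all the dimension.

\bpf[ of Lemma~\ref{lem:core}]
{\em Construction.} Choose a positive integer $c$ with $3/(c+1)\le\gamma$, and
define the constants
\[
\sigma=4c+8,\qquad k=\sigma+2,\qquad r=ck,\qquad d=r+k=(c+1)k .
\]
Apply Lemma~\ref{lem:edr} with an integer
$q_0\ge\max\{m_0,\,k/\gamma,\,(4dr)^r\}$ to obtain $q$, $D$ and $s$. Let
$\ell\le q^\sigma$ be the number of columns of $D$. Let $E$ be given by
Lemma~\ref{lem:compress}, and let $M=q^{r+1}$ be its number of rows. Note that
$M\ell\le q^{r+1+\sigma}=q^{d-1}$.

Put $E_1=E$, and for $2\le i\le k$ let $E_i$ consist of the first $M\ell$
columns of $E$. Both bounds of Lemma~\ref{lem:compress} hold for each $E_i$.
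Define
\[
A=\begin{pmatrix}
-E_1\otimes s & I_M\otimes D & & & \\
 & -E_2\otimes s & I_M\otimes D & & \\
 & & \ddots & \ddots & \\
 & & & -E_k\otimes s & I_M\otimes D
\end{pmatrix}.
\]
Its null vectors are the tuples $v=(v_0,v_1,\ldots,v_k)$, with
$v_0\in\F^{q^d}$ and $v_1,\ldots,v_k\in\F^{M\ell}$, that satisfy
\begin{equation}\label{eq:stage}
(I_M\otimes D)\,v_i=(E_iv_{i-1})\otimes s\qquad(1\le i\le k).
\end{equation}
The matrix can be written down in time polynomial in $q$. It has
$m=q^d+kM\ell$ columns, so $q^d\le m\le(1+k/q)q^d\le2q^d$. From this we get
\begin{equation}\label{eq:sizes}
q^d\ge(1-\gamma)m,\qquad
q^{3k}\le m^\gamma,\qquad
q^{r-1}\ge\frac{m}{2q^{k+1}}\ge\frac{m}{q^{3k}}\ge m^{1-\gamma}.
\end{equation}
Since $s$ is a unit vector, each column of $A$ has at most
$q^\sigma+q\le q^{3k}$ nonzeros. Each entry has absolute value less than
$2^{q^\sigma}$. This proves part 1.

{\em Dimension.} Let $y$ be any solution of $Dy=s$. Whatever $v_{i-1}$ may be,
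the choice
\begin{equation}\label{eq:extend}
v_i=(E_iv_{i-1})\otimes y
\end{equation}
satisfies the $i$th equation of (\ref{eq:stage}). Hence every
$v_0\in\F^{q^d}$ is the head of some null vector. It follows that every basis
of $\nll(A)$ contains at least $q^d\ge(1-\gamma)m$ vectors with a nonzero
head. In particular, part 2 holds.

{\em Satisfiable formulas.} Take $y$ with $\wt{y}\le q$. Call $w$ a {\em seed
at stage $0$} if it is a unit vector of $\F^{q^d}$. Call it a {\em seed at
stage $j$}, for $1\le j\le k$, if $w=e_p\otimes z$ with $1\le p\le M$ and
$z\in\nll(D)$. Every seed has weight at most $q^\sigma$.

Given a seed $w$ at stage $j$, set $v_i=0$ for $i<j$, set $v_j=w$, and define
$v_i$ by (\ref{eq:extend}) for $i>j$. The resulting vector satisfies
(\ref{eq:stage}); call it the {\em extension} of $w$. Each use of
(\ref{eq:extend}) multiplies the weight by at most $q^2$, so an extension has
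weight at most
\[
(k+1)\,q^{\sigma+2k}=(k+1)\,q^{3k-2}\le q^{3k}\le m^\gamma .
\]

The extensions span $\nll(A)$. To see this, let $v$ be a nonzero null vector,
and let $v_j$ be its first nonzero part. If $j=0$, then $v_j$ is a combination
of seeds at stage $0$. If $j\ge1$, then (\ref{eq:stage}) gives
$(I_M\otimes D)v_j=0$, so $v_j$ is a combination of seeds at stage $j$.
Subtracting the same combination of their extensions leaves a null vector
whose parts $0,\ldots,j$ all vanish. After at most $k+1$ such steps nothing
remains. A spanning set contains a basis, so part 3 holds.

{\em Unsatisfiable formulas.} Let $v$ be a null vector with $v_0\ne0$, and
suppose that $\wt{v}\le q^{r-1}$. Then Lemma~\ref{lem:compress} applies to
each part of $v$, and gives $\wt{E_iv_{i-1}}\ge\wt{v_{i-1}}$ for
$1\le i\le k$. Let $\tau$ be a nonzero entry of $E_iv_{i-1}$, and let $z$ be
the corresponding block of $v_i$. By (\ref{eq:stage}) we have $D(z/\tau)=s$,
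so $\wt{z}\ge q^c$. Different entries correspond to disjoint blocks, and
therefore
\[
\wt{v_i}\ \ge\ q^c\,\wt{E_iv_{i-1}}\ \ge\ q^c\,\wt{v_{i-1}} .
\]
Thus $\wt{v_k}\ge q^{ck}=q^r$, a contradiction. So every null vector with a
nonzero head has weight greater than $q^{r-1}\ge m^{1-\gamma}$. We saw that
every basis contains at least $(1-\gamma)m$ such vectors, which proves part 4.
\epf

\subsection{Three nonzeros in each row and column}

We now split the equations into short ones by adding variables. The device is
standard; what must be checked is that sparse null vectors stay sparse.

\begin{lemma}\label{lem:split}
Let $A$ be an integer matrix with $m$ columns, at most $\omega$ nonzeros per
column, and entries of absolute value less than $2^\beta$, where $\omega$ and
$\beta$ are positive integers. Put
$\lambda=\beta(\omega+3)+2\omega\beta\lceil\log_2(m\beta)\rceil$. In time
polynomial in $\beta$ and the size of $A$, one can construct a $\{0,1,-1\}$
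matrix $A'$ with at most three nonzeros in each row and column, and with $m'$
columns, where $m\le m'\le\lambda m$. There is a linear bijection
$x\mapsto x'$ from $\nll(A)$ to $\nll(A')$ with
$\wt{x}\le\wt{x'}\le\lambda\wt{x}$.
\end{lemma}

\bpf
Write $x_{j,0}$ for $x_j$. Introduce variables $x_{j,t}$ for $1\le t<\beta$,
with the equations $x_{j,t}=x_{j,t-1}+x_{j,t-1}$. Expanding the entries of $A$
in binary turns each nonzero row into a signed sum of at most $m\beta$ of the
variables $x_{j,t}$. Evaluate this sum along a binary tree of depth at most
$\lceil\log_2(m\beta)\rceil$. Each internal node gets a new variable and an
equation of the form $z=\pm z'\pm z''$, and one more equation sets the root to
zero.

Every equation now contains at most three occurrences of variables, each with
coefficient $\pm1$. Each $x_{j,t}$ occurs at most $\omega+3$ times, and the
variable of each internal node occurs twice. Replace every variable that has
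$g\ge2$ occurrences by copies $z_1,\ldots,z_g$, one for each occurrence, and
add the equations $z_i=z_{i+1}$ for $i<g$. Each variable then appears in at
most three equations. Let $A'$ be the matrix of the resulting system.

Every $x\in\nll(A)$ extends in exactly one way to some $x'\in\nll(A')$. The
extension is linear, and all of $\nll(A')$ arises in this way. Say that a
variable {\em depends on $j$} if it represents some $x_{j,t}$, or an internal
node above a leaf $x_{j,t}$. There are at most $\omega\beta$ such leaves, so
at most $\lambda$ variables depend on any one $j$. Every variable depends on
some $j$, which gives $m'\le\lambda m$. A variable can be nonzero only if it
depends on some $j$ with $x_j\ne0$, which gives $\wt{x'}\le\lambda\wt{x}$. The
lower bounds hold because the coordinates of $x$ appear among those of $x'$.
\epf

\bpf[ of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:core} with $\gamma=\eps/8$ and a sufficiently large
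$m_0$. Then apply Lemma~\ref{lem:split} with
$\omega=\beta=\lceil m^\gamma\rceil$. We have
$\lambda=O(m^{2\gamma}\log m)$, so $\lambda\le m^{3\gamma}$ and
$m\le m'\le m^{1+3\gamma}$. The map $x\mapsto x'$ is a bijection between the
bases of $\nll(A)$ and those of $\nll(A')$.

If $\varphi$ is satisfiable, then $\nll(A')$ has a basis of vectors of weight
at most $m^{4\gamma}\le(m')^\eps$. Otherwise every basis has total weight at
least
\[
(1-\gamma)\,m^{2-\gamma}\ \ge\ m^{2-2\gamma}\ \ge\
m^{(1+3\gamma)(2-8\gamma)}\ \ge\ (m')^{2-\eps}.
\]
So $A'$ is the required instance.
\epf

\section{Almost unsparsifiable matrices}\label{sec:dense}

Gaussian elimination reduces any full rank $m\times n$ matrix to at most
$(m-n+1)n$ nonzeros. In \cite{GN} a matrix is called {\em completely
unsparsifiable} if no column operations do better. Here we show that over $\Q$
the negative instances can be made to come within a factor $1-\delta$ of this
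extreme, while having $\Theta(m)$ columns.

\begin{theorem}\label{thm:dense}
Fix $0<\eps,\delta<1$. Given a full rank $m\times n$ integer matrix $B$ with
$m\le100n/\delta^2$, it is NP-hard to distinguish between the following cases
over $\Q$.
\begin{description}
\item[Yes:] For some invertible $X$, every column of $BX$ has at most $m^\eps$
nonzeros.
\item[No:] For every invertible $X$, we have $\nnz(BX)\ge(1-\delta)mn$.
\end{description}
\end{theorem}

The plan is to multiply the null space of Lemma~\ref{lem:core} by a matrix
that keeps light vectors light and makes heavy vectors almost entirely
nonzero.

\subsection{Efficiently building a spreading matrix}

The construction below is the distance amplification of Alon, Edmonds and Luby
\cite{AEL}, which builds on \cite{ABNNR}. We apply it to the Cayley graph of a
small-bias set in the style of \cite{AGHP}.

For $a\ge b$, let $V_{a,b}$ be the $a\times b$ Vandermonde matrix with entries
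$i^t$, where $1\le i\le a$ and $0\le t<b$. If $x\in\Q^b$ is nonzero, then
$V_{a,b}\,x$ lists the values of a nonzero polynomial of degree less than $b$,
and so has fewer than $b$ zeros.

We also need the expander mixing lemma \cite[Lemma 2.5]{HLW}. Suppose that a
$\Delta$-regular multigraph on $P$ vertices has all its eigenvalues, other
than the trivial one, at most $\theta\Delta$ in absolute value. Then the
number of edges directed from a vertex set $S$ to a vertex set $T$ is at least
$\Delta\bigl(|S||T|/P-\theta\sqrt{|S||T|}\bigr)$.

\begin{lemma}\label{lem:spread}
Fix integers $g,j\ge4$. For all sufficiently large $\mu$ one can construct, in
time polynomial in $\mu$, a full rank $m\times\mu$ integer matrix $G$ with
$\mu\le m\le2g^2\mu$, such that for all $x\in\Q^\mu$
\[
\wt{Gx}\le\mu^{5/j}\wt{x},\qquad\text{and}\qquad
\wt{Gx}\ge(1-3/g)\,m\ \text{ if }\wt{x}\ge\mu^{1-1/j}.
\]
\end{lemma}

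\bpf
For a prime $p$, write $b=\lfloor p^2/g\rfloor$ and $P=p^{j-2}$. Take the
least $p$ with $bP\ge\mu$. The ratio of consecutive primes tends to $1$, so
for large $\mu$ we have $\mu\le bP\le p^j/g\le2\mu$.

Pad $x$ with zeros to length $bP$, and cut it into {\em input blocks} of
length $b$, indexed by $\alpha\in\F_p^{j-2}$. The vector $Gx$ is computed in
three steps.
\begin{enumerate}
\item Multiply each input block by $V_{p^2,b}$, and index its $p^2$ resulting
entries by the pairs $(\xi,\tau)\in\F_p^2$.
\item Move entry $(\xi,\tau)$ of block $\alpha$ to position $(\xi,\tau)$ of
the {\em middle block} with index $\alpha+\xi\cdot(1,\tau,\ldots,\tau^{j-3})$.
This permutes the coordinates.
\item Multiply each middle block by $V_{gp^2,p^2}$.
\end{enumerate}
Each step is injective, so $G$ is full rank, and its entries have polynomially
many bits. It has $m=gp^j$ rows, so $\mu\le m\le2g^2\mu$. A column of $G$ has
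at most $p^2\cdot gp^2\le g(2g\mu)^{4/j}$ nonzeros. This is at most
$\mu^{5/j}$ for large $\mu$, which gives the first bound.

The moves in step 2 are the edges of a $p^2$-regular Cayley multigraph on
$\F_p^{j-2}$, whose generators are closed under negation. Its eigenvectors are
the characters. For the character given by a nonzero $a\in\F_p^{j-2}$, the
eigenvalue is
\[
\sum_{\xi,\tau}\exp\Bigl(\frac{2\pi i}{p}\,\xi\sum_{t=0}^{j-3}a_t\tau^t\Bigr)
\ =\ p\cdot\#\Bigl\{\tau:\sum_{t=0}^{j-3}a_t\tau^t=0\Bigr\},
\]
which lies between $0$ and $jp$. So we may take $\theta=j/p$.

Now let $\wt{x}\ge\mu^{1-1/j}$. Let $S$ be the set of nonzero input blocks,
and $T$ the set of middle blocks that are zero. Every edge from $S$ to $T$
carries a zero, and each block of $S$ sends fewer than $b\le p^2/g$ zeros.
Comparing this with the mixing lemma, and dividing by $p^2|S|$, we obtain
\[
\frac{|T|}{P}\le\frac1g+\frac jp\sqrt{\frac{|T|}{|S|}} .
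\]
Since $|S|\ge\wt{x}/b$, we have $|T|/|S|\le bP/\wt{x}\le2\mu^{1/j}\le2p$.
Hence $|T|/P\le1/g+j\sqrt{2/p}$, which is at most $2/g$ for large $\mu$. In
step 3, each nonzero middle block becomes a block in which more than a $1-1/g$
fraction of the entries are nonzero. Therefore
$\wt{Gx}\ge(1-2/g)(1-1/g)m\ge(1-3/g)m$.
\epf

\subsection{Reduction over the rationals}

\bpf[ of Theorem~\ref{thm:dense}]
Let $g=\lceil4/\delta\rceil\le5/\delta$, let $j=\lceil6/\eps\rceil$, and let
$\gamma=\min(1/j,\delta/4)$. Apply Lemma~\ref{lem:core} with a sufficiently
large $m_0$, and let $\mu$ be the number of columns of the resulting matrix
$A$. Compute an integer full null matrix $N$ for $A$. It has $n$ columns,
where $(1-\gamma)\mu\le n\le\mu$. Take $G$ from Lemma~\ref{lem:spread} and
output $B=GN$. This matrix is full rank, and
$m\le2g^2\mu\le100n/\delta^2$.

As $X$ ranges over the invertible matrices, $NX$ ranges over the bases of
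$\nll(A)$, and $BX=G(NX)$. If $\varphi$ is satisfiable, choose $X$ so that the
columns of $NX$ have weight at most $\mu^\gamma$. The columns of $BX$ then
have weight at most $\mu^{5/j+\gamma}\le\mu^{6/j}\le m^\eps$.

If $\varphi$ is unsatisfiable, then for every invertible $X$ at least
$(1-\gamma)n$ columns of $NX$ have weight greater than
$\mu^{1-\gamma}\ge\mu^{1-1/j}$. By Lemma~\ref{lem:spread},
\[
\nnz(BX)\ \ge\ (1-\gamma)(1-3/g)\,mn\ \ge\ (1-\delta)\,mn ,
\]
as required.
\epf

\section{Approximation algorithms}\label{sec:alg}

Since any basis is an $m$-approximation, the exponent in
Corollary~\ref{cor:main} cannot be raised. We close by showing that $\eps$ is
also unlikely to be replaceable by $o(1)$. The argument truncates the greedy
algorithm of Coleman and Pothen \cite{CP-86}, and parallels an observation of
Hair and Sahai about single vectors \cite[Observation 1.7]{HS-26}. In this
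section $\F$ is $\Q$ or a finite field.

\begin{lemma}\label{lem:alg}
For each integer $1\le t\le m$, {\sf matrix sparsification} has an
$(m/t)$-approximation algorithm that runs in time $(m+1)^t$ times a polynomial
in the size of the input.
\end{lemma}

\bpf
Go through the sets of at most $t$ rows in order of increasing size. For each
set, compute a basis of the vectors of $\col(B)$ supported on it. Keep each
vector of this basis that is independent of the vectors kept so far. At the
end, complete the kept vectors to a basis of $\col(B)$ using columns of $B$.
Let $b_1,\ldots,b_n$ be the vectors in the order chosen, and let
$w_1\le\cdots\le w_n$ be the column weights of an optimal solution.

Suppose that $w_i\le t$. Once the sets of size at most $w_i$ have been
processed, the span of the kept vectors contains every vector of $\col(B)$ of
weight at most $w_i$. At least $i$ vectors have therefore been kept, and so
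$\wt{b_i}\le w_i$. If instead $w_i>t$, then $\wt{b_i}\le m<(m/t)w_i$. Summing
over $i$ completes the proof.
\epf

\begin{corollary}
If {\sf matrix sparsification} or {\sf sparse null space} is NP-hard to
approximate within some factor $m^{1-o(1)}$, then for every $\delta>0$ every
problem in NP can be decided in deterministic time $2^{O(L^\delta)}$ on inputs
of length $L$.
\end{corollary}

\bpf
The reduction from a given problem in NP produces instances with $m\le L^C$,
for some constant $C\ge1$. We may assume that $\delta<1$. Apply
Lemma~\ref{lem:alg} with $t=\lceil m^{\delta/(2C)}\rceil$. The ratio $m/t$ is
smaller than the assumed gap for all but finitely many $m$, and for those we
take $t=m$. The total time is $2^{O(L^{\delta/2}\log L)}$.
\epf

\end{document}
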